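\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\dgm}{\mathrm{Dgm}}
\newcommand{\Dm}{D_{\mathrm{match}}}

\begin{document}

\title[Generic completeness of 2D persistent homology]{On the generic completeness of the matching distance in 2D persistent homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a generic continuous function from a closed surface to the plane is determined, among all continuous functions, by its persistent Betti numbers. More precisely, for every $f$ in a residual set, an arbitrary sequence of functions converges to $f$ in the matching distance if and only if it converges to $f$ uniformly up to reparameterization. For any number $m\ge2$ of parameters we also prove that, on a residual set, the persistent Betti numbers in degree $0$ determine the Reeb space. If the dimension of the domain is at most $m$, they determine both the domain and the function up to homeomorphism. These results remain true in every H\"older class of exponent less than $1$. Our main tool is a finite pattern of Betti numbers which forces two homology classes to be born next to each other in every space that exhibits it.
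\end{abstract}

\maketitle

\section*{Introduction}

Persistent homology describes a continuous function $f:X\to\R^m$ through the homology of its sublevel sets. For $m\ge2$, its most widely used summary is the persistent Betti numbers function, or rank invariant. This is equivalent to a family of persistence diagrams, one for each line of $\R^m$ with positive direction, and two such families are compared by the matching distance $\Dm$ \cite{BCFGL,CDFFL}. That distance was introduced as a computable lower bound for the \emph{natural pseudo-distance}
\[
d_N(f,g)=\inf_h\|f-g\circ h\|_\infty ,
\]
where $h$ varies among the homeomorphisms between the two domains \cite{FM}.

The basic question about this method is how much it forgets: if $\Dm(f,g)$ is small, what can be said about $f$ and $g$?

There are good reasons to expect a poor answer. For $m=1$ a diagram lists the features of a function without telling how they are attached to each other \cite{Cu}. For $m\ge2$ the persistent Betti numbers do not even determine the persistence module \cite{CZ}. Moreover, the Position Theorem of Cerri, Ethier and Frosini \cite{CEF} shows that the diagrams of a smooth function are supported on its extended Pareto grid, which ignores most of the domain. However, the same paper stresses that for $m=2$ the points of the diagrams are related to each other. They can be transported from line to line, and a loop of lines can take one point to another. This is the phenomenon of monodromy.

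In this paper we show that, generically, the relations between different lines are rich enough to recover the whole function. Here \emph{generic} refers to a residual subset of the space of continuous functions with the sup-norm, that is, a set containing a countable intersection of open dense sets.

Our main result (Theorem~\ref{main}) concerns closed surfaces. \emph{If $f$ is generic and $(g_n)$ is any sequence of continuous functions, then $\Dm(f,g_n)\to0$ if and only if $d_N(f,g_n)\to0$.} Nothing is assumed about the functions $g_n$, and they may even be defined on other surfaces. Hence, at a generic function, the matching distance defines the same neighborhoods as the natural pseudo-distance, and therefore the same as the interleaving distance.

Our second result (Theorem~\ref{reconstruction}) holds in every dimension at least $2$ and uses only the count of connected components. \emph{Two generic functions with values in $\R^m$, $m\ge2$, have the same persistent Betti numbers in degree $0$ if and only if they have the same Reeb space.} When the domains have dimension at most $m$, this means that they are homeomorphic and the functions differ by a reparameterization. In that case degree $0$ determines the persistence modules in all degrees.

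The idea of the proofs is as follows. A small perturbation can write any finite message in the short bars of a diagram. This is useless in itself, since another perturbation can write a false message. We need a pattern that cannot be forged. Suppose that two components are born at \emph{incomparable} points of $\R^m$, and that a single merging event kills both. We prove that in every space with these Betti numbers the two birthplaces are joined by a path on which the function is controlled from above and from below (Theorem~\ref{adjacency}). Such patterns can be chained along a fine graph in $X$, so that every function close to ours in the matching distance must contain a copy of that graph. The need for incomparable points is the reason why two parameters are required.

Some roughness is unavoidable. Our theorems hold in the H\"older classes of exponent less than $1$, whereas no normal function in the sense of \cite{CEF} is determined by its diagrams. Nevertheless, for each fixed tolerance, the functions on a surface that are determined up to that tolerance contain an open dense set (Corollary~\ref{cor}).

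The paper is organized as follows. Section~\ref{setting} fixes the notation. Section~\ref{graphs} introduces graded graphs and proves the Adjacency Theorem. Section~\ref{readable} defines readable functions and shows that they are generic. Section~\ref{degree0} proves the reconstruction from degree $0$, and Section~\ref{surfaces} proves the main result. Section~\ref{smooth} discusses the relation with the smooth setting.

\subsection*{Related literature}
The closest result we know is due to Frosini and Landi \cite{FL}. They recover a generic $C^1$ closed plane curve from the persistent Betti numbers of the curve \emph{and of its reflections}. Other inverse theorems also use a family of auxiliary filtrations: the height functions of a subset of Euclidean space \cite{TMB,GLM}, the distance functions on a metric graph \cite{OS}, or the images under all equivariant non-expansive operators \cite{FJ}. Here only the sublevel sets of $f$ are used. The fibers of the persistence map are studied in \cite{Cu,LB} for $m=1$, and in \cite{HTT} for multiparameter filtrations of a fixed simplicial complex. Vipond \cite{Vi} studies the matching distance near a finitely presented module, among modules already close to it in the interleaving distance. Monodromy was discovered in \cite{CEF13}. The strategy of deriving a generic property from thin perturbations that tie different features together is taken from Bauer and Scoccola \cite{BS}, who use it for the indecomposability of modules.

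\section{Mathematical setting}\label{setting}

All polyhedra are compact and carry a fixed piecewise linear (PL) metric. All functions are continuous, and homology has coefficients in $\Z/2$. A polyhedron is \emph{thick} if each maximal simplex has dimension at least $2$. A \emph{continuum} is a nonempty compact connected set.

For $u,v\in\R^m$ we write $u\prec v$ (resp. $u\preceq v$) if $u_j<v_j$ (resp. $u_j\le v_j$) for every $j$. The points are \emph{incomparable} if $u\not\preceq v$ and $v\not\preceq u$. The symbols $u\wedge v$ and $u\vee v$ denote the coordinatewise minimum and maximum. A scalar added to a vector is added to every coordinate, and $\|\cdot\|$ is the max-norm.

\subsection{Persistent Betti numbers}
Let $f:X\to\R^m$ be a function on a polyhedron, and set $X_u:=\{x\in X:f(x)\prec u\}$. For $u\prec v$, the \emph{persistent Betti number} in degree $0$, denoted by $\beta_f(u,v)$, is the number of components of $X_v$ that meet $X_u$. It is finite. Our use of open sublevel sets does not affect persistence diagrams.

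For a real function $\p$, let $\dgm_k(\p)$ be its persistence diagram in degree $k$, and let $d_B$ be the bottleneck distance \cite{CEH07,CDFFL}. The number $\beta_\p(s,t)$ counts the points $(x,y)\in\dgm_0(\p)$ with $x<s$ and $y\ge t$. Therefore
\begin{equation}\label{shift}
d_B(\dgm_0(\p),\dgm_0(\psi))<\eta\quad\Longrightarrow\quad\beta_\p(s-\eta,t+\eta)\le\beta_\psi(s,t).
\end{equation}

\subsection{The matching distance}
From now on $m\ge2$. An \emph{admissible line} is a line $r=\{u_0+t\ell:t\in\R\}$ with $\min_j\ell_j=1$. It defines the function $f_r:=\max_j (f-u_0)_j/\ell_j$, for which $\{f_r<t\}=X_{u_0+t\ell}$. When $m=2$ these are the normalized functions $f^*_{(a,b)}$ of \cite{CEF}. For $f:X\to\R^m$ and $g:Y\to\R^m$ we set
\[
D^k(f,g):=\sup_r d_B(\dgm_k(f_r),\dgm_k(g_r)),\qquad \Dm:=\max_k D^k .
\]
These are extended pseudo-metrics, and $\Dm\le d_N$ by stability \cite{CDFFL}. The equality $D^0(f,g)=0$ is equivalent to $\beta_f=\beta_g$.

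We say that a statement holds \emph{for every $g$ near $f$} if there is an $\eta>0$ such that it holds for every polyhedron $Y$ and every $g:Y\to\R^m$ with $D^0(f,g)<\eta$.

\begin{lemma}\label{near}
If $\beta_f$ is constant in a neighborhood of $(u,v)$, then $\beta_g(u,v)=\beta_f(u,v)$ for every $g$ near $f$.
\end{lemma}
\begin{proof}
Apply \eqref{shift} in both directions on the admissible line through $u$ and $v$.
\end{proof}

\subsection{Reeb spaces}
The \emph{Reeb space} $R_f$ is obtained from $X$ by collapsing each component of each fiber of $f$ to a point. We write $q_f:X\to R_f$ for the quotient map, and $f=\bar f\circ q_f$. This is the monotone-light factorization \cite[Ch.~VIII]{Wh}: the space $R_f$ is compact and metrizable, preimages of connected sets under $q_f$ are connected, and $\bar f$ is \emph{light}, i.e., its fibers are totally disconnected. If $f$ is light, then $R_f=X$.

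\section{Graded graphs and the Adjacency Theorem}\label{graphs}

\subsection{The function associated with a graded graph}
The \emph{cells} of a graph are its vertices and its closed edges.

\begin{definition}
A \emph{graded graph under} $f:X\to\R^m$ is a finite graph $G$, PL embedded in $X$, with a \emph{grade} $\gamma(c)\in\R^m$ for each cell $c$. We require that $\gamma(c)\prec f$ on $c$, and that $\gamma(a)\prec\gamma(e)$ whenever $a$ is an endpoint of the edge $e$.
\end{definition}

Choose a triangulation $K$ of $X$ in which the cells of $G$ are subcomplexes. A simplex contained in $G$ receives the grade of the smallest cell containing it. Any other simplex $\sigma$ receives as its grade $\gamma(\sigma)$ the coordinatewise maximum of $f$ on $\sigma$. Grades are monotone with respect to inclusion, so that
\[
K_u:=\{\sigma\in K:\gamma(\sigma)\prec u\}
\]
is a subcomplex. Let $F:X\to\R^m$ be the function that is linear on the barycentric subdivision of $K$ and takes the value $\gamma(\sigma)$ at the barycenter of each $\sigma$. In plain words, $F$ is obtained by digging a canal in $f$ along $G$.

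We always assume that, for each cell $c$ and each $j$, the number $\gamma_j(c)$ differs from the $j$th coordinate of the grade of every other cell and of every simplex not contained in $G$. This can be achieved by an arbitrarily small change of the grades of the cells. We fix $\theta>0$ so that $4\theta$ is smaller than every nonzero difference between $j$th coordinates of grades, for all $j$. Then, for each cell $c$,
\begin{equation}\label{onecell}
K_{\gamma(c)-3\theta}=K_{\gamma(c)-\theta},\qquad
K_{\gamma(c)+\theta}=K_{\gamma(c)+2\theta}=K_{\gamma(c)-\theta}\cup c .
\end{equation}

\begin{lemma}\label{model}
The following statements hold:
\begin{enumerate}
\item $\beta_F(u,v)$ is the number of components of $K_v$ that meet $K_u$;
\item if $C$ is a component of $G\cap K_u$ and $f\succ u$ on $C$, then $C$ is a component of $K_u$.
\end{enumerate}
\end{lemma}
\begin{proof}
A point $x$ is a convex combination, with positive weights, of the barycenters of a chain $\sigma_0\subset\dots\subset\sigma_k$. If $F(x)\prec u$, the simplices of this chain that belong to $K_u$ form a nonempty initial segment. Shrinking the other weights to zero by a common factor and renormalizing does not increase $F$. This gives a deformation retraction of $\{F\prec u\}$ onto $K_u$, and proves (1). As for (2), a simplex that is not contained in $G$ and contains a point $x\in C$ has grade $\succeq f(x)\succ u$.
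\end{proof}

A point $u$ is \emph{regular} if no $u_j$ is the $j$th coordinate of a grade. By Lemmas~\ref{near} and~\ref{model}, any finite list of values of $\beta_F$ at pairs of regular points is shared by every $g:Y\to\R^m$ near $F$. Our arguments use finitely many such pairs, all chosen independently of $g$. We write $\beta$ for the common value, and $Y_u:=\{g\prec u\}$.

\subsection{Seeds}
For a vertex $a$ of $G$, set
\[
a^-:=\gamma(a)-\theta,\qquad a^+:=\gamma(a)+\theta,\qquad a^{++}:=\gamma(a)+2\theta .
\]
By \eqref{onecell}, $\beta(a^+,a^{++})=\beta(a^-,a^{++})+1$. Hence, for every $g$ near $F$, exactly one component of $Y_{a^{++}}$ meets $Y_{a^+}$ and does not meet $Y_{a^-}$. We call it the \emph{seed} of $a$ and denote it by $S_a$. Its uniqueness has the following consequence.

\begin{lemma}\label{seed}
If $v\succeq a^{++}$, every component of $Y_v$ that meets $Y_{a^+}$ but not $Y_{a^-}$ contains $S_a$.
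\end{lemma}
\begin{proof}
It contains a component of $Y_{a^{++}}$ with the same two properties.
\end{proof}

\subsection{The Adjacency Theorem}

\begin{definition}\label{certified}
An edge $e=ab$ of $G$ is \emph{certified} by an edge $e^*=az$ if
\begin{enumerate}
\item $\gamma(a)$ and $\gamma(b)$ are incomparable, and $\gamma(z)\prec\gamma(a)\wedge\gamma(b)$;
\item $\gamma(e)\prec\gamma(e^*)$, and $\gamma(e^*)\prec f$ on $e$;
\item no edge at $a$ or $b$, other than $e$ and $e^*$, has grade $\preceq\gamma(e^*)$.
\end{enumerate}
\end{definition}

In plain words, just before the value $\gamma(e^*)$ the edge $e$ is a whole component with two birthplaces, and at that value it merges with an older component. The conditions are preserved by small changes of the grades.

\begin{theorem}[Adjacency Theorem]\label{adjacency}
Let $e=ab$ be certified by $e^*$. For every $g:Y\to\R^m$ near $F$, the seeds $S_a$ and $S_b$ lie in a connected open set $P_e\subseteq Y$ on which
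\[
(\gamma(a)\wedge\gamma(b))-\theta\ \preceq\ g\ \prec\ \gamma(e^*)-2\theta .
\]
\end{theorem}

\begin{proof}
Set $v_i:=\gamma(e^*)-i\theta$ for $i=1,2,3$, and $v^+:=\gamma(e^*)+\theta$. Since $\gamma(a),\gamma(b)\prec\gamma(e)\prec\gamma(e^*)$, we have $a^{++},b^{++}\prec v_3$.

By Definition~\ref{certified} and Lemma~\ref{model}(2), the edge $e$ is a component of $K_{v_1}$. By \eqref{onecell}, the only change from $K_{v_1}$ to $K_{v^+}$ is that $e^*$ joins this component to the one containing $z$. Moreover, $z$ belongs to every $K_u$ that meets $e$. Hence, for regular $u\preceq v_2$,
\begin{equation}\label{drop}
\beta_F(u,v_1)-\beta_F(u,v^+)=
\begin{cases}1&\text{if }u\succ\gamma(a)\text{ or }u\succ\gamma(b),\\0&\text{otherwise.}\end{cases}
\end{equation}

We now pass to $Y$. Taking $u=v_2$ in \eqref{drop}, we see that among the components of $Y_{v_1}$ that meet $Y_{v_2}$, exactly one pair $\{C,C'\}$ lies in a common component of $Y_{v^+}$. For each of the finitely many $u\preceq v_2$ used below, \eqref{drop} then says that
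\begin{equation}\label{both}
C\text{ and }C'\text{ both meet }Y_u\iff u\succ\gamma(a)\text{ or }u\succ\gamma(b).
\end{equation}

Both components meet $Y_{a^+}$. They cannot both contain $S_a$, so by Lemma~\ref{seed} one of them, say $C'$, meets $Y_{a^-}$. Since $\gamma(a)$ and $\gamma(b)$ are incomparable, \eqref{both} shows that $C$ does not meet $Y_{a^-}$. Therefore $S_a\subseteq C$.

In the same way, one of $C,C'$ meets $Y_{b^-}$ and the other contains $S_b$. Suppose that $C$ meets $Y_{b^-}$. Then both meet $Y_u$ for $u=a^-\vee b^-$. In a coordinate $j$ with $\gamma_j(a)>\gamma_j(b)$ we have $u_j<\gamma_j(a)$, so that $u\not\succ\gamma(a)$. Symmetrically, $u\not\succ\gamma(b)$. This contradicts \eqref{both}. Therefore $C$ contains both seeds, and $C'$ meets both $Y_{a^-}$ and $Y_{b^-}$.

Fix $j$, and let $u$ be obtained from $v_2$ by replacing its $j$th coordinate with $\min\{a_j^-,b_j^-\}$. Then $u\succeq a^-$ or $u\succeq b^-$, so $C'$ meets $Y_u$. By \eqref{both}, $C$ does not. Since $j$ is arbitrary, $g\succeq a^-\wedge b^-$ on $C\cap Y_{v_2}$.

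Finally, $\beta(v_3,v_2)=\beta(v_3,v_1)$ by \eqref{onecell}. Thus distinct components of $Y_{v_2}$ that meet $Y_{v_3}$ lie in distinct components of $Y_{v_1}$. It follows that the two seeds lie in one component $P_e$ of $Y_{v_2}$, and $P_e\subseteq C\cap Y_{v_2}$.
\end{proof}

\begin{remark}
The following informal picture is not used in the proofs. A certified edge lets a point of a diagram change its birth while keeping its death, and two certified edges with a common vertex let it change its death while keeping its birth. By alternating these moves the point travels along $G$, and it may come back to the initial line in a new position. In this sense our pattern is a long chain of monodromy.
\end{remark}

\section{Readable functions and their genericity}\label{readable}

Let $X$ be a thick polyhedron. A triangulation $T$ of $X$ is \emph{flag} if pairwise adjacent vertices always span a simplex. Every barycentric subdivision is flag. Let $\Gamma$ be the $1$-skeleton of $T$. We cut each edge into three closed thirds. The \emph{pieces} of $\Gamma$ are the middle thirds and, for each vertex, the union of the thirds that contain it.

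\begin{definition}\label{defreadable}
A function $f:X\to\R^m$ is \emph{$n$-readable} if there is a flag triangulation of mesh less than $1/n$, with $1$-skeleton $\Gamma$, having this property. For every $g:Y\to\R^m$ near $f$ there is a PL map $\xi:\Gamma\to Y$ such that
\begin{enumerate}
\item $\|g\circ\xi-f\|<1/n$ on $\Gamma$;
\item disjoint pieces of $\Gamma$ have disjoint images.
\end{enumerate}
The function is \emph{readable} if it is $n$-readable for every $n\ge1$.
\end{definition}

\begin{theorem}\label{generic}
For every $n$, the set of $n$-readable functions contains an open dense subset of $C^0(X,\R^m)$. Hence the readable functions form a residual set.
\end{theorem}

\begin{proof}
Fix a function $f$, a flag triangulation of mesh less than $1/n$ with $1$-skeleton $\Gamma$, and a positive $\eps<1/(10n)$. We shall construct $F$ with $\|F-f\|_\infty<5\eps$ such that every $g$ near $F$ admits a map $\xi$ satisfying (2) and $\|g\circ\xi-f\|<4\eps$. By stability and the triangle inequality, all functions in a small sup-norm ball around $F$ are then $n$-readable. Since $\eps$ is arbitrarily small, this proves the theorem.

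\smallskip
\emph{Step 1: a drawing of $\Gamma$.}
Choose a PL map $p:\Gamma\to\R^m$ in general position with
\[
f-3\eps\prec p\prec f-2\eps .
\]
If $m\ge3$, then $p$ is injective, and we set $\rho:=\eps/4$. If $m=2$, it has finitely many transverse double points, interior to edges. We put them in a standard form by composing $p$ with a PL homeomorphism of the plane supported in small discs around them. Thus, for some positive $\rho<\eps/4$, the two arcs of $\Gamma$ through each double point $o$ are mapped homeomorphically onto
\[
o+\big(\{0\}\times[0,2\rho]\ \cup\ [0,2\rho]\times\{0\}\big)
\quad\text{and}\quad
\{o+t:|t|\le2\rho\}.
\]
We call them the \emph{corner arc} and the \emph{diagonal arc}. This form is possible because the four rays of the two images alternate around $o$. The \emph{core} of either arc is its part where $\|p-o\|<\rho/2$.

By compactness there is a $\rho'>0$ such that $\|p(x)-p(x')\|\ge\rho'$ whenever $x,x'$ lie in disjoint pieces, unless they lie in the two cores at some double point.

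\smallskip
\emph{Step 2: the graded graph.}
Let $k_0$ be twice the maximum degree of $\Gamma$, set $H:=3k_0+3$, and choose $\delta>0$ with
\[
10H\delta<\min\{\rho,\rho'\}.
\]
Subdivide $\Gamma$ into a bipartite graph, with \emph{even} and \emph{odd} vertices, so that $p$ oscillates by less than $\delta/2$ on each edge and the preimages of the double points are vertices. Give each edge $e$ a color $k(e)\in\{1,\dots,k_0\}$, in such a way that adjacent edges have different colors.

Set $\omega:=(1,-1,0,\dots,0)$. A vertex $a$ gets the grade $p(a)+\delta\omega$ if it is even, and $p(a)-\delta\omega$ if it is odd. For each edge $e=ab$ with $a$ even, attach a new pendant edge $e^*=az_e$ and set
\begin{align*}
\gamma(z_e)&:=p(a)-3\delta,\\
\gamma(e)&:=p(a)+H\delta+3k(e)\delta\,\omega,\\
\gamma(e^*)&:=\gamma(e)+\delta .
\end{align*}
For each double point $o$, let $a_o$ be its preimage in the corner arc. Attach a pendant path made of two edges $l=a_oc$ and $l^*=cz$, and set
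\begin{align*}
\gamma(c)&:=o+(-5\delta,2\delta),&\gamma(z)&:=o-6\delta,\\
\gamma(l)&:=o+(2\delta,H\delta),&\gamma(l^*)&:=o+(3\delta,\rho).
\end{align*}
Since $X$ is thick, all pendant paths can be embedded in triangles incident to $\Gamma$, meeting $\Gamma$ and each other only at their attaching points. We take them so short that $f$ oscillates by less than $\eps/4$ on each of them. We obtain a graded graph $G$ under $f$, and on each cell the grade lies between $f-4\eps$ and $f-\eps$.

We claim that each $e$ is certified by $e^*$, and each $l$ by $l^*$. Conditions (1) and (2) of Definition~\ref{certified} are immediate from the formulas. Let us check condition (3).
\begin{itemize}
\item If $e'$ is an edge of the subdivided $\Gamma$ adjacent to $e$, the values of $p$ at their even endpoints differ by less than $\delta$. Since their colors differ, one of the first two coordinates of $\gamma(e')-\gamma(e^*)$ exceeds $3\delta-\delta-\delta>0$. The same is then true with $(e')^*$ in place of $e'$.
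\item If $e$ contains $a_o$, then $\gamma_2(e^*)<o_2+(H-1)\delta<\gamma_2(l)$.
\item Every edge at $a_o$ other than $l$ has a grade whose first coordinate exceeds $o_1+H\delta>\gamma_1(l^*)$. The only edges at $c$ are $l$ and $l^*$.
\end{itemize}

Choose $K$ so that $f$ oscillates by less than $\eps$ on its simplices. Perturb the grades of the cells as required in Section~\ref{graphs}, by an amount small enough to preserve all strict inequalities in this proof, and take $\theta<\delta$. The associated function $F$ satisfies $\|F-f\|_\infty<5\eps$.

\smallskip
\emph{Step 3: the map $\xi$.}
Let $g:Y\to\R^m$ be near $F$. Send each vertex $a$ of the subdivided $\Gamma$ to a point of $S_a$, and each edge $e$ to a PL path in the set $P_e$ given by the Adjacency Theorem. This defines $\xi:\Gamma\to Y$ with
\begin{equation}\label{track}
\|g\circ\xi-p\|<2H\delta<\rho/5 .
\end{equation}
In particular $\|g\circ\xi-f\|<4\eps$.

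\smallskip
\emph{Step 4: disjointness.}
Since $4H\delta<\rho'$, by \eqref{track} we only have to prove that the two cores at a double point $o$ have disjoint images. Choose a regular point $w$ with
\[
o_1+\rho<w_1<o_1+\rho+\delta,\qquad w_2=\gamma_2(l^*)-\theta .
\]
Let $B$ be the component of $G\cap K_w$ containing $c$. Neither $l^*$ nor the vertices near the two ends of the corner arc belong to $K_w$. Hence $B$ is contained in the union of $l$, the corner arc, and the edges $e^*$ attached to this arc. We have $f\succ w$ on $B$, so $B$ is a component of $K_w$ by Lemma~\ref{model}(2). The grades of all cells of $B$ other than $c$ have first coordinate greater than $o_1-4\delta$. Therefore $B$ does not meet $K_{c^-}$, and \eqref{onecell} gives
\[
\beta(c^+,w)=\beta(c^-,w)+1 .
\]
So some component $W$ of $Y_w$ meets $Y_{c^+}$ but not $Y_{c^-}$. It contains $S_c$ by Lemma~\ref{seed}. The connected set $P_l$ lies in $Y_w$ and contains $S_c$ and $S_{a_o}$, so that $\xi(a_o)\in W$.

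By \eqref{track}, the images of the closures of both cores are connected subsets of $Y_w$. The image of the corner core contains $\xi(a_o)$, and hence lies in $W$. The closure of the diagonal core contains a point $x$ with $p(x)=o-\rho/2$, and $\xi(x)\in Y_{c^-}$ by \eqref{track}. Hence its image lies in a component of $Y_w$ different from $W$.
\end{proof}

\section{Reconstruction from the Betti numbers in degree $0$}\label{degree0}

We first let the graphs of Definition~\ref{defreadable} become infinitely fine.

\begin{proposition}\label{map}
Let $f:X\to\R^m$ be readable, and let $g:Y\to\R^m$ be any function on a polyhedron with $\beta_g=\beta_f$. Then there is a continuous map $\Phi:R_f\to R_g$ with $\bar g\circ\Phi=\bar f$.
\end{proposition}

\begin{proof}
Since $D^0(f,g)=0$, Definition~\ref{defreadable} gives a map $\xi_n:\Gamma_n\to Y$ for each $n$. After passing to a subsequence, the graphs of these maps converge in the Hausdorff metric to a compact set $Z\subseteq X\times Y$. This set projects onto $X$, and $g(y)=f(x)$ for $(x,y)\in Z$.

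Suppose that $(x,y),(x,y')\in Z$. Choose $x_n,x_n'\in\Gamma_n$ converging to $x$, with $\xi_n(x_n)\to y$ and $\xi_n(x_n')\to y'$. For large $n$, join $x_n$ to $x_n'$ by a short path in $X$ and push it into $\Gamma_n$, simplex by simplex. We get paths in $\Gamma_n$ that shrink to $x$. A subsequence of their images under $\xi_n$ converges to a continuum containing $y$ and $y'$, on which $g$ is constant. Hence $q_g(y)=q_g(y')$.

Therefore $(\mathrm{id}\times q_g)(Z)$ is the graph of a map $X\to R_g$, which is continuous because its graph is compact. Since $\bar g$ is light, this map is constant on the components of the fibers of $f$, and so it descends to $R_f$.
\end{proof}

In order to invert $\Phi$, we show that a generic Reeb space has no nontrivial self-maps over $\R^m$. We use a zigzag of the kind familiar from the crooked chains of continuum theory.

\begin{definition}
A function $f:X\to\R^m$ \emph{marks} an open set $U\subseteq X$ if there are two intersecting continua $A_-,A_+\subseteq U$ such that no two intersecting continua $L_-,L_+\subseteq X\setminus U$ satisfy $f_1(L_-)=f_1(A_-)$ and $f_1(L_+)=f_1(A_+)$.
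\end{definition}

\begin{lemma}\label{marks}
If $X$ is thick and $U$ is nonempty and open, the set of functions that mark $U$ contains an open dense set.
\end{lemma}

\begin{proof}
Fix $f$, a point $x\in U$ and a small $t>0$. By translation we may assume that $f_1(x)=0$. Let $\kappa:\R\to\R$ be the identity outside $]-3t,3t[$, and otherwise linear between the values
\[
\kappa(-3t)=-3t,\quad\kappa(-t)=2t,\quad\kappa(t)=-2t,\quad\kappa(3t)=3t .
\]
Replace $f_1$ with $\kappa\circ f_1$. Then modify it in a small neighborhood of $x$ inside $U$, so that it increases from $-3t$ to $3t$ along an arc. Let $A_-$ and $A_+$ be the two closed subarcs on which it is nonpositive and nonnegative. The total change is $O(t)$.

Let $f'$ be within $t/4$ of the resulting function, and let $L_\pm\subseteq X\setminus U$ be continua with $f_1'(L_\pm)=f_1'(A_\pm)$. On $L_-$ the function $\kappa\circ f_1$ is at most $t/2$ everywhere, and at most $-5t/2$ somewhere. Hence the original function $f_1$ never equals $-t$ on $L_-$, and it is less than $-t$ somewhere. By connectedness, $f_1<-t$ on $L_-$. Symmetrically, $f_1>t$ on $L_+$. Therefore $L_-\cap L_+=\emptyset$, and $f'$ marks $U$.
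\end{proof}

\begin{lemma}\label{rigid}
Assume that $f$ marks every element of a base of $X$. If $\Theta:R_f\to R_f$ is continuous and $\bar f\circ\Theta=\bar f$, then $\Theta$ is the identity.
\end{lemma}

\begin{proof}
Let $U$ belong to the base. The sets $L_\pm:=q_f^{-1}(\Theta(q_f(A_\pm)))$ are intersecting continua with $f(L_\pm)=f(A_\pm)$, so one of them meets $U$. Hence there are $x,x'\in U$ with $\Theta(q_f(x))=q_f(x')$. The claim follows by letting $U$ shrink to an arbitrary point.
\end{proof}

If $\dim X\le m$, the light functions form a residual set. Indeed, the functions whose fibers contain no continuum of diameter at least $1/n$ form an open set, by compactness. This set contains the PL maps that are injective on each simplex of a triangulation, and these are dense.

For a thick polyhedron $X$, fix a countable base of nonempty open sets. Let $\mathcal G(X)$ be the set of readable functions $X\to\R^m$ that mark every element of this base and that, in case $\dim X\le m$, are light. By Theorem~\ref{generic} and Lemma~\ref{marks}, $\mathcal G(X)$ is residual.

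\begin{theorem}[Reconstruction Theorem]\label{reconstruction}
Let $X,Y$ be thick polyhedra and $m\ge2$. For $f\in\mathcal G(X)$ and $g\in\mathcal G(Y)$ the following are equivalent:
\begin{enumerate}
\item $f$ and $g$ have the same persistent Betti numbers in degree $0$;
\item there is a homeomorphism $\Phi:R_f\to R_g$ with $\bar g\circ\Phi=\bar f$.
\end{enumerate}
If $\dim X,\dim Y\le m$, they are also equivalent to the existence of a homeomorphism $h:X\to Y$ with $f=g\circ h$, and this homeomorphism is unique.
\end{theorem}

\begin{proof}
Assume (1). Proposition~\ref{map} gives maps $R_f\to R_g$ and $R_g\to R_f$ over $\R^m$. By Lemma~\ref{rigid} both compositions are identities, which proves (2). Conversely, $q_f$ induces a bijection between the components of $X_u$ and those of $\{\bar f\prec u\}$, compatible with inclusions, so (2) implies (1). If the dimensions are at most $m$, then $R_f=X$ and $R_g=Y$. Uniqueness follows from Lemma~\ref{rigid}.
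\end{proof}

\section{An inverse stability theorem on surfaces}\label{surfaces}

On surfaces we can remove every assumption on $g$, and replace the equality of the invariants with their proximity. Let $M$ be a closed connected surface, and let $T$ be a flag triangulation of $M$ with $1$-skeleton $\Gamma$. We first turn the map $\xi$ into a homeomorphism, by a standard count from topological graph theory (cf.~\cite{Th}).

\begin{lemma}\label{homeo}
Let $M'$ be a closed connected surface with $\chi(M')=\chi(M)$, and let $\xi:\Gamma\to M'$ be a PL map taking disjoint pieces to disjoint sets. Then there is a homeomorphism $h:M\to M'$ that takes each edge $e$ into a prescribed neighborhood of the image under $\xi$ of the three pieces meeting $e$.
\end{lemma}

\begin{proof}
Let $Q_a$ be the image of the piece containing the vertex $a$. For each edge $ab$, the image of its middle third contains an arc from $Q_a$ to $Q_b$ whose interior misses all the sets $Q_c$. These arcs are pairwise disjoint. In each $Q_a$ choose a tree containing the endpoints of the incident arcs. A thin regular neighborhood of the tree is a disc, inside which we replace the arcs by radii. This gives an embedding of $\Gamma$ into $M'$ that takes the edges into the prescribed neighborhoods.

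Let $n_0,n_1,n_2$ be the numbers of vertices, edges and triangles of $T$. Remove from $M'$ an open regular neighborhood of the embedded graph. What remains has Euler characteristic $\chi(M')-n_0+n_1=n_2$. Each of its components has nonempty boundary, and hence Euler characteristic at most $1$, with equality only for a disc. So there are at least $n_2$ components.

Each boundary circle follows a closed walk in $\Gamma$ without immediate reversals, which has length at least $3$. The total length of these walks is $2n_1=3n_2$. Therefore there are exactly $n_2$ components, each of them a disc bounded by a $3$-cycle. These cycles are distinct, since two discs with the same cycle would fill $M'$. As $T$ is flag, they are exactly the boundaries of the triangles of $T$. We obtain $h$ by extending the embedding over each triangle.
\end{proof}

The homeomorphism $h$ controls $g$ only along $\Gamma$. The next lemma excludes deep pits inside the triangles. For $\p:M\to\R$ and $\lambda>0$, let $\Lambda(\p,\lambda)$ be the least number of triangles in a triangulation on whose triangles $\p$ oscillates by less than $\lambda/2$. Then
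\begin{equation}\label{bound}
\beta_\p(s,s+\lambda/2)\le\Lambda(\p,\lambda)\quad\text{for every }s,
\end{equation}
because each component that is counted contains a whole triangle.

\begin{lemma}\label{pits}
Let $\p,\psi:M\to\R$ and $0<\eps\le\lambda/(8\Lambda(\p,\lambda)+8)$. Assume that
\begin{enumerate}
\item $|\psi(y)-\p(x)|<\eps$ whenever $x\in\tau$ and $y\in\partial\tau$ for a triangle $\tau$ of $T$;
\item $d_B(\dgm_0(\p),\dgm_0(\psi))<\eps$.
\end{enumerate}
Then $\psi\ge\p-\lambda$ on $M$.
\end{lemma}

\begin{proof}
Suppose that $\psi(x_0)<c-\lambda$, where $c:=\p(x_0)$. Take $s,t$ with $c-\lambda\le s$ and $s+2\eps<t\le c-\eps$.

Each component of $\{\p<t+\eps\}$ that meets $\{\p<s-\eps\}$ contains a point $x$ with $\p(x)<s-\eps$. By (1) it contains a whole triangle through $x$, and $\psi<s$ on the boundary of this triangle. Choose one point of that boundary. A path in $\{\psi<t\}$ between two of the chosen points meets the boundary of every triangle that it visits, so it lies in $\{\p<t+\eps\}$ by (1). Hence the chosen points lie in distinct components of $\{\psi<t\}$.

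On the boundary of a triangle containing $x_0$ we have $\psi>c-\eps\ge t$. Thus $x_0$ lies in one more component of $\{\psi<t\}$, which misses $\Gamma$ and meets $\{\psi<s\}$. By (2) and \eqref{shift},
\[
\beta_\p(s+\eps,t-\eps)\ \ge\ \beta_\psi(s,t)\ \ge\ \beta_\p(s-\eps,t+\eps)+1 .
\]
Set $\nu(r):=\beta_\p(c-\lambda/2-r,\ c-\lambda/2+r)$. We have proved that $\nu(r)\ge\nu(r+2\eps)+1$ whenever $0<r\le\lambda/2-2\eps$. Hence $\nu(\lambda/4)\ge\lfloor\lambda/(8\eps)\rfloor>\Lambda(\p,\lambda)$, against \eqref{bound}.
\end{proof}

\begin{lemma}\label{coordinates}
If $f$ and $g$ are functions from closed connected surfaces to $\R^m$, then for every $j$ and both signs
\[
d_B(\dgm_0(\pm f_j),\dgm_0(\pm g_j))\le\Dm(f,g).
\]
\end{lemma}

\begin{proof}
Take the admissible line $r$ with direction $(1,\dots,1)$ through a point whose $j$th coordinate is $0$ and whose other coordinates are very large. Then $f_r=f_j$ and $g_r=g_j$. So the diagrams of $f_j$ and $g_j$ are within $\Dm(f,g)$ in every degree.

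For the negative sign we use duality \cite{CEH09}. On a closed connected surface, the finite points of $\dgm_0(-\p)$ are the points $(-y,-x)$, with $(x,y)$ a finite point of $\dgm_1(\p)$. Its point at infinity is $(-\max\p,\infty)$, while the only point of $\dgm_2(\p)$ is $(\max\p,\infty)$. These statements pass from Morse functions to continuous functions by stability.
\end{proof}

We can now answer the question posed in the introduction.

\begin{theorem}[Inverse Stability Theorem]\label{main}
Let $M$ be a closed connected surface and $m\ge2$. Every readable function $f:M\to\R^m$, and hence every function in a residual subset of $C^0(M,\R^m)$, has the following property. For each $\lambda>0$ there is an $\eta>0$ such that, if $M'$ is any closed surface and $g:M'\to\R^m$ is any continuous function with
\[
\Dm(f,g)<\eta,
\]
then there is a homeomorphism $h:M\to M'$ with $\|f-g\circ h\|_\infty\le\lambda$.
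\end{theorem}

\begin{proof}
Choose $\eps>0$ with $\eps\le\lambda/(8\Lambda(f_j,\lambda)+8)$ for every $j$. Choose $n$ such that $1/n<\eps/3$ and $\|f(x)-f(x')\|<\eps/3$ whenever $x$ and $x'$ are within distance $2/n$. Let $T$, $\Gamma$ and $\eta\le\eps$ witness that $f$ is $n$-readable.

Suppose that $\Dm(f,g)<\eta$. Diagrams at finite distance have the same number of points at infinity. Hence $M$ and $M'$ have the same Betti numbers, so that $M'$ is connected and $\chi(M')=\chi(M)$. Take the map $\xi:\Gamma\to M'$ of Definition~\ref{defreadable}, and apply Lemma~\ref{homeo} with sufficiently small neighborhoods. We get a homeomorphism $h$ with this property: for each point $y$ of an edge $e$ there is a point $y'$, in a piece meeting $e$, such that $\|g(h(y))-g(\xi(y'))\|<\eps/3$.

If $x$ belongs to a triangle containing $e$, it is within distance $2/n$ of $y'$. Therefore
\[
\|g(h(y))-f(x)\|<\frac\eps3+\|g(\xi(y'))-f(y')\|+\|f(y')-f(x)\|<\eps .
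\]
By this inequality and Lemma~\ref{coordinates}, Lemma~\ref{pits} applies to $(\p,\psi)=(f_j,g_j\circ h)$ and to $(\p,\psi)=(-f_j,-g_j\circ h)$. It gives $|f_j-g_j\circ h|\le\lambda$ for every $j$.
\end{proof}

Let $d_I(f,g)$ be the maximum, over all degrees, of the interleaving distance between the persistence modules of $f$ and $g$. It is known that $\Dm\le d_I\le d_N$ \cite{La,Le}.

\begin{corollary}\label{cor}
Let $M$ be a closed connected surface. The following statements hold for functions in $C^0(M,\R^m)$:
\begin{enumerate}
\item if $f$ is readable, the conditions $\Dm(f,g_n)\to0$, $d_I(f,g_n)\to0$ and $d_N(f,g_n)\to0$ are equivalent for every sequence $(g_n)$; in particular, $\Dm(f,g)=0$ implies $d_N(f,g)=0$;
\item for every $\lambda>0$ there is an open dense set of functions $f$, each admitting an $\eta>0$ such that $\Dm(f,g)<\eta$ implies $d_N(f,g)<\lambda$.
\end{enumerate}
\end{corollary}

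\begin{proof}
Statement (1) is immediate. For (2), let $f_0$ be readable and let $\eta_0$ be given by Theorem~\ref{main} for $\lambda/2$. Every $f$ with $\|f-f_0\|_\infty<\min\{\eta_0,\lambda\}/2$ has the required property with $\eta=\eta_0/2$.
\end{proof}

\begin{remark}
Theorem~\ref{main} has no analogue for closed manifolds $M$ of dimension at least $3$. Let $\Sigma$ be a homology sphere of the same dimension that is not simply connected, and let $\pi:M\#\Sigma\to M$ collapse the second summand. For every $f$, the functions $f$ and $f\circ\pi$ have the same diagrams in all degrees, although their domains have different fundamental groups.
\end{remark}

\section{Relation with the smooth setting}\label{smooth}

We conclude by locating the regularity at which completeness is lost. For $0<\alpha<1$, let $c^\alpha(X,\R^m)$ be the Banach space obtained as the closure of the PL maps in the H\"older norm of exponent $\alpha$.

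\begin{proposition}\label{holder}
If $X$ is thick, then $\mathcal G(X)\cap c^\alpha(X,\R^m)$ is residual in $c^\alpha(X,\R^m)$. Hence Theorems~\ref{reconstruction} and~\ref{main} hold for generic functions of this class.
\end{proposition}

\begin{proof}
The open sets used above are also open in the H\"older norm. We must show that each of them approximates every PL map $f$ in this norm. Since a bounded Lipschitz function $\p$ has H\"older seminorm at most $(2\|\p\|_\infty)^{1-\alpha}\mathrm{Lip}(\p)^\alpha$, it suffices to approximate $f$ uniformly by PL maps with bounded Lipschitz constants.

For lightness it is enough to move the images of the vertices of a fixed triangulation. In Lemma~\ref{marks} the Lipschitz constant of $\kappa$ does not depend on $t$. Moreover, $X$ and $f$ are conical at $x$, so the local modifications can be taken to be rescaled copies of a single PL one.

In Theorem~\ref{generic} we may first assume that $f|_\Gamma$ is in general position. Let $T_1$ be a subdivision of the given triangulation on which $f$ is linear, with the preimages of the double points among its vertices. For a large even integer $N$, set $\eps:=A/N$, where $A$ is a constant to be chosen. Obtain $p$ from $f-5\eps/2$ by means of fixed local homeomorphisms rescaled by $\eps$. Then $p$ has a Lipschitz constant independent of $\eps$, and $\rho,\rho',\delta$ can be taken to be fixed multiples of $\eps$. If $A$ is large, the $N$th edgewise subdivision of $T_1$ \cite{EG} therefore induces a subdivision of $\Gamma$ as required in Step~2. The pendant paths fit into an iterated barycentric subdivision $K$ of this complex, with a number of iterations independent of $N$.

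After rescaling by $N$, the simplices of $K$ have finitely many shapes, independent of $N$. The grades of the faces of each simplex differ by $O(1/N)$. Hence the Lipschitz constant of $F$ stays bounded as $N\to\infty$.
\end{proof}

The opposite happens for the normal functions of \cite{CEF}. Of their definition we need only the following: they are smooth, their two differentials never vanish together, and their extended Pareto grid meets each admissible line in a finite set.

\begin{proposition}
For every normal function $f:M\to\R^2$ there is a smooth $g$ with $\Dm(f,g)=0$ and $d_N(f,g)>0$.
\end{proposition}

\begin{proof}
Let $x$ maximize $f_1-f_2$. Then $df_1=df_2\ne0$ at $x$, so no convex combination of the two differentials vanishes on some compact neighborhood of $x$. Let $\zeta$ be a bump function supported there with $\zeta(x)=1$, and set $f^t:=f+(t\zeta,0)$. For small $t\ge0$, the function $f^t$ has the same critical Pareto points as $f$, and agrees with $f$ near them.

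The Position Theorem \cite{CEF}, which rests on \cite[Theorem~3.2]{CF}, says that each finite coordinate of a point of $\dgm_k(f^t_r)$ is the parameter of a point where $r$ meets the extended Pareto grid. For each $r$, these parameters form a finite set independent of $t$. Since the diagrams vary continuously with $t$, they are constant. On the other hand, the maximum of the difference of the two coordinates increases by at least $t$, so that $d_N(f,f^t)\ge t/2$.
\end{proof}

\section{Conclusions}
We have shown that a second parameter changes the nature of the inverse problem in persistent homology. The persistent Betti numbers of a generic continuous function record which features are adjacent, and this suffices to recover its Reeb space. On surfaces, it also suffices to recognize the function, stably, among all continuous functions.

Several questions remain open. First, our genericity is that of Baire category, and we do not know whether the conclusions hold almost surely for rough Gaussian fields. Secondly, we give no estimate of $\eta$ in terms of $\lambda$ in Theorem~\ref{main}. Thirdly, our construction needs room for pendant edges, and so it does not cover curves. Finally, the Adjacency Theorem uses lines of many slopes. In view of the role played by the lines of slope $1$ in \cite{CEF}, it would be interesting to know whether they suffice for Theorem~\ref{reconstruction}.

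\end{document}
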